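\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\se}{\mathfrak{s}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\tY}{\widetilde{\rm Y}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ze}{\zeta}
\newcommand{\vp}{\varphi}
\newcommand{\sft}[1]{^{\langle #1\rangle}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}

\title{\Large\bf Representations of shifted Yangians and quantum loop algebras
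of basic Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the finite-dimensional irreducible representations of the Yangian of every
basic classical Lie superalgebra, including $D(2,1;\al)$, $G(3)$ and $F(4)$, for every
system of simple roots and every shift. We do the same for the shifted quantum loop
superalgebras at generic $q$. The criterion consists of one Drinfeld-type condition for each
simple root of the even subalgebra. For the unshifted Yangian of type $B(n,m)$ it is the
conjecture of Molev and Ragoucy, recently proved by Huang and Lu. The main tool is a
character identity for odd reflections, which we prove directly in the Drinfeld presentation.
\end{abstract}

\section{Introduction}

Molev and Ragoucy \cite{MR} gave necessary conditions for an irreducible highest weight
module over the Yangian of $\osp_{2n+1|2m}$ to be finite-dimensional. They conjectured the
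sufficiency and proved it for $n=1$. Their conjecture and its type $D$ counterpart \cite{MD}
have now been proved by Huang and Lu \cite{HL}. Together with \cite{RZ,MB,MC}, this settles the
problem for the general linear and orthosymplectic Yangians. These works use the $R$-matrix
presentation, and \cite{HL} also uses local Weyl modules over the current superalgebra.

We extend the classification in three directions at once: to all basic classical Lie
superalgebras, to arbitrary shifts, and to quantum loop superalgebras. Some cases were known.
Lu and Peng \cite{LP} treated shifted super Yangians of type $A$ with the standard parity sequence.
Unshifted quantum loop superalgebras were treated in \cite{HZ,LZ} for type $A$ and in \cite{XZ} for
$\osp_{1|2m}$. For shifted algebras in the purely even case see \cite{BK,He}. We know of no
earlier classification for the exceptional types (cf.\ \cite{DM}), for the shifted orthosymplectic
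Yangians, or for the quantum loop superalgebras of general orthosymplectic type.

Let $\g$ be a basic classical Lie superalgebra with a base of simple roots
$\Pi=\{\al_i\}_{i\in I}$, and put $b_{ij}=(\al_i,\al_j)$. The shifted Yangian $\Y_\mu(\g)$,
where $\mu\in\ZZ^I$, is defined in Sec.~\ref{sec:def}; the ordinary Yangian has $\mu=0$.
Its irreducible highest weight modules $L(\Psi)$ are labelled by tuples $\Psi=(\Psi_i(u))_{i\in I}$ with
$\Psi_i(u)\in u^{\mu_i}(1+u^{-1}\CC[[u^{-1}]])$. We call $\Psi$ \emph{rational} if all its
components are expansions of rational functions.

For a ratio $\Theta=P/Q$ of \emph{coprime} monic polynomials and $b\in\CC$ put
\begin{equation}\label{bracket}
\Theta\sft{b}(u)=\frac{P(u-b/2)}{Q(u+b/2)}.
\end{equation}
Call distinct nodes $i,j$ \emph{adjacent} if $b_{ij}\ne0$. If $b_{kk}=0$ and $\Psi$ is rational, then
the \emph{odd reflection} at $k$ takes $(\Pi,\Psi)$ to the pair $(\Pi',\Psi')$ with
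\begin{equation}\label{refl}
(\al'_j,\Psi'_j)=\begin{cases}
(-\al_k,\ \Psi_k^{-1})&\text{if $j=k$},\\
(\al_j+\al_k,\ \Psi_j\,\Psi_k\sft{b_{jk}})&\text{if $j$ is adjacent to $k$},\\
(\al_j,\ \Psi_j)&\text{otherwise.}
\end{cases}
\end{equation}
This operation is an involution. We say that $\Theta$ is \emph{$d$-dominant} if
\begin{equation}\label{dom}
\Theta(u)=C(u)\,\frac{P(u+d)}{P(u)}
\end{equation}
for some monic polynomials $C$ and $P$.

Let $\be$ be a simple root of the even subalgebra $\g_{\bar0}$, for the positive system given by $\Pi$.
Choose any sequence of odd reflections leading to a base which contains $\be$ or $\be/2$;
one exists by Lemma~\ref{lem:bases}. Let $\Psi_\be$ be the component of the transformed tuple attached
to this simple root. Set $d_\be=(\be,\be)/4$ if $\be/2$ is a root, and $d_\be=(\be,\be)/2$ otherwise.

\begin{thm}\label{thm:main}
For all $\g$, $\Pi$ and $\mu$, the finite-dimensional irreducible representations of $\Y_\mu(\g)$
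are exactly the modules $L(\Psi)$ such that $\Psi$ is rational and $\Psi_\be$ is $d_\be$-dominant
for every simple root $\be$ of $\g_{\bar0}$.
\end{thm}

If $\mu=0$, then $C=1$ in \eqref{dom}, and we get one Drinfeld polynomial for each $\be$.
In Sec.~\ref{subsec:expl} we write out the conditions type by type and recover those of \cite{MR}.

The proof rests on the following identity, which holds whether or not the modules are
finite-dimensional. Put $\ch L(\Psi)=\sum_\ga\dim L(\Psi)_\ga\,X^\ga$, where $L(\Psi)_\ga$ is the
weight space lying $\ga$ below the highest weight. Write $L'(\Psi')$ for the module associated with $\Pi'$.

\begin{thm}\label{thm:refl}
Let $\Psi$ be rational, let $b_{kk}=0$, and write $\Psi_k=P/Q$ in lowest terms. Then
\[
(1+X^{-\al_k})^{\deg P}\,\ch L(\Psi)=(1+X^{\al_k})^{\deg Q}\,\ch L'(\Psi').
\]
\end{thm}

For the quantum version fix $q\in\CC^\times$ and a value of $\log q$. In this setting we count only zeros
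and poles in $\CC^\times$, so that \eqref{bracket}--\eqref{dom} are read up to factors $cu^n$.

\begin{thm}\label{thm:q}
Suppose that $q^b\ne1$ for every nonzero integer combination $b$ of the $b_{ij}$. Then
Theorems~\ref{thm:main} and \ref{thm:refl} hold for the shifted quantum loop superalgebras of $\g$,
with each argument $u+a$ in \eqref{bracket} and \eqref{dom} replaced by $q^{2a}u$.
\end{thm}

The quantum algebras are taken in the loop presentation of Sec.~\ref{subsec:q}. We do not
address its comparison with the Drinfeld--Jimbo presentation.

Testing each even simple root after odd reflections is the strategy of \cite{MR,HL}, and it is
classical for Lie superalgebras. Yangian odd reflections were introduced for $\gl_{m|n}$ in
\cite{MO,Lu}; related isomorphisms of quiver Yangians appear in \cite{Bao}. The residue description of
irreducible modules in Sec.~\ref{sec:hw} adapts the shuffle algebra method of Negu\c{t} \cite{Ne};
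see also \cite{En,NT}. The passage to quantum loop algebras is in the spirit of \cite{GTL}.
The main new steps are the construction of odd reflections without an $R$-matrix
(Sec.~\ref{sec:odd}) and a convexity argument (Sec.~\ref{subsec:main}) which replaces the action of $\g$,
unavailable for $\mu\ne0$.

\section{Definitions and preliminaries}\label{sec:def}

In type $A$ we use the root system of $\gl_{m|n}$, so that simple roots are always linearly independent.
A node $j$ is \emph{even} if $\al_j$ is even, \emph{isotropic} if $b_{jj}=0$, and \emph{black} if $\al_j$
is odd and $b_{jj}\ne0$. Put $d_j=b_{jj}/2$ for even nodes and $d_j=b_{jj}$ for black nodes.
The following properties can be read off the list of Dynkin diagrams \cite{Kac,ZS}.
\begin{itemize}
\item[(D1)] If $j$ is not isotropic and $i\ne j$, then $b_{ij}\in-d_j\ZZ_+$. If, moreover, $i$ is isotropic
and adjacent to $j$, then either $b_{ij}=-d_j$, or $j$ is even and $b_{ij}=-2d_j$.
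\item[(D2)] If $i,j,l$ are pairwise adjacent, then $b_{ij}+b_{jl}+b_{il}=0$.
\end{itemize}
Set
\[
\tau_b(u)=\frac{u-b/2}{u+b/2},\qquad
g_{ij}(u)=\begin{cases}\tau_{2d_j}(u)\,\tau_{-d_j}(u)&\text{if $i=j$ is black},\\
\tau_{b_{ij}}(u)&\text{otherwise.}\end{cases}
\]
The special form at a black node is familiar from $\osp_{1|2m}$ (cf.\ \cite{XZ}), and the next lemma requires it.

\begin{lem}\label{lem:g}
Let $g'_{ij}$ be the functions for the base obtained by the odd reflection at $k$. Then
$g'_{jk}=g_{jk}^{-1}$. For $j,l\ne k$ we have $g'_{jl}=g_{jl}\,\tau_{b_{jk}+b_{kl}}$ if both $j$ and $l$ are
adjacent to $k$, and $g'_{jl}=g_{jl}$ otherwise.
\end{lem}

\begin{proof}
Only the case where $j$ and $l$ are adjacent to $k$ needs an argument. For $j\ne l$, property (D2) says that
$b_{jl}=0$ or $b'_{jl}=0$, and we use $\tau_0=\tau_b\tau_{-b}=1$. The case of an isotropic node $j=l$ is clear.
Otherwise put $d=d_j$. The three cases of (D1) give the products $\tau_{2d}\tau_{-2d}$,
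$\tau_{2d}\tau_{-4d}$ and $\tau_{2d}\tau_{-d}\tau_{-2d}$. The new node is, respectively, isotropic,
black with $d'_j=-2d$, and even with $b'_{jj}=-d$.
\end{proof}

Let $\mathcal E$ be the real span of the roots. Then $\mathcal E=\mathcal E_0\oplus\bigoplus_\se\mathcal E_\se$, where
$\se$ runs over the simple ideals of $\g_{\bar0}$, the space $\mathcal E_\se$ is spanned by the roots of $\se$,
and $\mathcal E_0$ is fixed by the Weyl group. Let $\mathcal C\subset\mathcal E^*$ be the cone of real functionals
which are nonnegative on the positive even roots. Call a base \emph{admissible} if it has the same positive even roots
as $\Pi$. By a theorem of Serganova, any two admissible bases are connected by odd reflections; see \cite[Ch.~3]{Mu}.

\begin{lem}\label{lem:bases}
Every $\ell\in\mathcal C$ is nonnegative on some admissible base. For each $\se$ there is an admissible base which
contains $\be$ or $\be/2$ for all simple roots $\be$ of $\se$.
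\end{lem}

\begin{proof}
Add to $\ell$ a small positive multiple of a functional which is positive on $\Pi$. The resulting positive system has
a base as in the first claim. For the second, apply this to $\ell\in\mathcal C$ vanishing on $\mathcal E_\se$ and on no root
outside $\mathcal E_\se$. The roots in $\mathcal E_\se$ are not isotropic, so they are roots of $\se$ or their halves.
The simple roots killed by $\ell$ therefore generate the same cone as the simple roots of $\se$, and so are proportional to them.
\end{proof}

Let $\tY_\mu$ be the superalgebra with the following generators and relations. The generators are elements $e_i(\vp)$ and
$f_i(\vp)$ of the parity of $\al_i$, linear in $\vp\in\CC[z]$, and the even, pairwise commuting coefficients of series
$h_i(u)=u^{\mu_i}(1+h_i^{(1)}u^{-1}+\cdots)$. The relations are
\begin{align}
h_i(u)\,f_j(\vp)&=f_j\big(g_{ij}(u-z)\vp\big)\,h_i(u),\label{hf}\\
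e_j(\vp)\,h_i(u)&=h_i(u)\,e_j\big(g_{ij}(u-z)\vp\big),\label{he}\\
[e_i(\vp),f_j(\psi)]&=\delta_{ij}\Res_u\vp(u)\psi(u)h_i(u).\label{ef}
\end{align}
Brackets are super-commutators, rational functions are expanded in $u^{-1}$, and $\Res_u$ is the coefficient of $u^{-1}$.
The usual Drinfeld generators are $e_i(z^r)$ and $f_i(z^r)$. Reversing products without signs, exchanging
$e_i(\vp)$ with $f_i(\vp)$ and fixing $h_i(u)$ defines an anti-involution $\omega$.

To impose the remaining relations, put $\sigma_{ij}=-1$ if $\al_i$ and $\al_j$ are both odd, and $\sigma_{ij}=1$ otherwise. Set
\[
\ze_{jj}(x)=\frac1x,\qquad\frac{x-d_j}{x},\qquad\frac{(x-d_j)(x+d_j/2)}{x}
\]
for isotropic, even and black $j$, respectively. For $i\ne j$ set $\ze_{ij}(x)=\pm(x-b_{ij}/2)$ if the nodes are adjacent and
$\ze_{ij}(x)=\pm1$ otherwise. Choose the signs so that, for all $i,j$,
\begin{equation}\label{zeta}
\ze_{ij}(x)=\sigma_{ij}\,g_{ij}(x)\,\ze_{ji}(-x).
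\end{equation}
Let $T$ be the free algebra on the $f_i(z^r)$. We view a monomial $F=f_{i_1}(\vp_1)\cdots f_{i_n}(\vp_n)$ as the polynomial
$\vp_1(z_1)\cdots\vp_n(z_n)$, where $z_a$ has \emph{colour} $i_a$. Define
\[
\Sh F={\rm Sym}\Big(F\prod_{a<c}\ze_{i_ai_c}(z_a-z_c)\Big),
\]
where Sym sums over the colour-preserving identifications of the $z_a$ with a fixed set of coloured variables.
The simple poles cancel, so $\Sh F$ is a polynomial. Since $\Sh(FG)$ is a symmetrization of $\Sh F\cdot\Sh G\cdot\prod\ze$,
the kernel $J$ of $\Sh$ is an ideal. Its homogeneous components are stable under multiplication by polynomials symmetric in
the variables of each colour. By \eqref{zeta}, the following relations hold modulo $J$, where $w$ is the argument of $\psi$:
\begin{align}
f_i\big((z-w+b_{ij}/2)\vp\big)f_j(\psi)&=\sigma_{ij}f_j(\psi)f_i\big((z-w-b_{ij}/2)\vp\big)
&&\text{unless $i=j$ is black},\label{ff}\\
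[f_i(\vp),f_j(\psi)]&=0&&\text{if $b_{ij}=0$}.\label{ffz}
\end{align}
The standard Serre relations hold as well; see Lemma~\ref{lem:serre}.

Following the approach of \cite{Ne}, we define the \emph{shifted Yangian} $\Y_\mu(\g)$ as the quotient of $\tY_\mu$ by the ideal
generated by $J$ and $\omega(J)$. The results do not depend on this choice of higher relations. We classify the finite-dimensional
irreducible modules over $\tY_\mu$ itself, and all of them factor through $\Y_\mu(\g)$. Theorem~\ref{thm:main} therefore applies to any
quotient of $\tY_\mu$ whose Verma modules are all nonzero.

Representations are assumed to be graded by the root lattice, and are considered up to shifts of grading and parity.
We have $[h^{(1)}_i,f_j(\vp)]=-b_{ij}f_j(\vp)$, and similarly for $e_j(\vp)$. Hence a finite-dimensional irreducible module is
automatically graded when the matrix $[b_{ij}]$ is invertible, that is, outside type $A(n,n)$.

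\section{Highest weight representations}\label{sec:hw}

A nonzero vector $\xi$ is a \emph{highest vector} of weight $\Psi$ if $e_i(\vp)\xi=0$ and $h_i(u)\xi=\Psi_i(u)\xi$ for all $i,\vp$.
The Verma module over $\tY_\mu$ is the space $T\xi\cong T$. Here $f_i(\vp)$ acts by left multiplication, $h_i(u)$ multiplies a monomial
$F$ by $\Psi_i(u)\prod_ag_{ii_a}(u-z_a)$, and
\begin{equation}\label{eact}
e_i(\vp)F=\sum_{a:\,i_a=i}\ \prod_{c<a}\sigma_{ii_c}\ \Res_{z_a}\Big(\vp(z_a)\Psi_i(z_a)F\prod_{c>a}g_{ii_c}(z_a-z_c)\Big).
\end{equation}
Relations \eqref{hf}--\eqref{ef} are immediate from these formulas. Conversely, \eqref{eact} holds for any highest vector as a
consequence of \eqref{hf} and \eqref{ef} alone.

For $E=e_{j_1}(\psi_1)\cdots e_{j_n}(\psi_n)$ and $F$ with $\sum\al_{j_a}=\sum\al_{i_a}=\ga$, define a pairing by
$EF\xi=\langle E,F\rangle\xi$. Its right kernel is the maximal proper graded submodule. The quotient is $L(\Psi)$, so that
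$\dim L(\Psi)_\ga$ is the rank of the pairing in degree $\ga$. The form $\langle\omega(G),F\rangle$ on $L(\Psi)$ is symmetric,
nondegenerate and contravariant. Hence the annihilator of $L(\Psi)$ is stable under $\omega$.

\begin{prop}\label{prop:hw}
Any finite-dimensional irreducible $\tY_\mu$-module is isomorphic to $L(\Psi)$ for a unique $\Psi$, and this $\Psi$ is rational.
\end{prop}

\begin{proof}
A common eigenvector of the $h_i(u)$ in a component of maximal weight is a highest vector. For each $i$ we have $f_i(Q)\xi=0$ with
some polynomial $Q\ne0$. Then $\Res_u\vp\, Q\Psi_i=0$ for all $\vp$, so $Q\Psi_i$ is a polynomial.
\end{proof}

\begin{lem}
Let $\Psi$ be rational, and view $E$ as $\psi_1(z_1)\cdots\psi_n(z_n)$. Up to a nonzero factor depending only on $\ga$,
\begin{equation}\label{int}
\langle E,F\rangle=\oint_{1\ll|z_1|\ll\dots\ll|z_n|}
\frac{E\cdot\Sh F\cdot\prod_a\Psi_{j_a}(z_a)}{\prod_{a<c}\ze_{j_aj_c}(z_a-z_c)}\,dz_1\cdots dz_n.
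\end{equation}
\end{lem}

\begin{proof}
Iterating \eqref{eact} gives a sum over the colour-preserving matchings of the factors of $E$ with those of $F$.
A pair $a<c$ contributes $g_{j_cj_a}(z_c-z_a)$, expanded for large $z_c$, if the partner of $c$ stands to the left of the partner of $a$.
Otherwise it contributes $\sigma_{j_aj_c}$. By \eqref{zeta}, in both cases this is the corresponding factor of $\Sh F$ multiplied by
$\sigma_{j_aj_c}/\ze_{j_aj_c}(z_a-z_c)$.
\end{proof}

Thus $J$, and hence $\omega(J)$, annihilates $L(\Psi)$. This extends to arbitrary $\Psi$, because each value of the pairing involves only
finitely many coefficients of $\Psi$. From now on all highest weights are rational.

The next lemma shows that the character depends only on the relative positions of zeros and poles. For elements of $I\times\CC$ put
\[
o(i,x)=\ord_x\Psi_i,\qquad\nu\big((i,x),(j,y)\big)=\ord_{x-y}\ze_{ij}.
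\]
Note that $\nu(w,w)=-1$ and $\nu(w,w')\geqslant0$ for $w\ne w'$. We give $(i,x)$ the degree $\al_i$.

\begin{lem}\label{lem:loc}
To each finite multiset $A$ in $I\times\CC$ one can attach $N(A)\in\ZZ_+$, depending only on the multiplicities of the elements of $A$
and the values of $o$ and $\nu$ on them, so that:
\begin{itemize}
\item[\rm(a)] $\dim L(\Psi)_\ga=\sum_{\deg A=\ga}N(A)<\infty$;
\item[\rm(b)] if $N(A)\ne0$, then $A$ has an ordering $w_1,\dots,w_n$ such that for each $c$ either $o(w_c)<0$, or
$\nu(w_a,w_c)>0$ for some $a<c$;
\item[\rm(c)] $N(A_1\sqcup A_2)=N(A_1)N(A_2)$ if $\nu$ vanishes on $A_1\times A_2$ and on $A_2\times A_1$.
\end{itemize}
\end{lem}

\begin{proof}
Evaluate \eqref{int} by residues, starting with $z_1$. We get a sum over a finite set of points $x\in\CC^n$, independent of the
polynomials $E$ and $F$. With $t_a=z_a-x_a$, the term at $x$ is the coefficient of $(t_1\cdots t_n)^{-1}$ in the expansion of the
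integrand for $|t_1|\ll\dots\ll|t_n|\ll1$. It depends only on jets of bounded order of $E$ at $x$ and of $F$ at the matching
permutations of $x$.

A sequence of colours together with a point of $\CC^n$ is an ordering of a multiset $A$. Polynomials can have arbitrary jets at finitely
many points. Therefore the rank of the pairing is the sum of the ranks $N(A)$ of its blocks, where the block of $A$ pairs germs $E$ at
orderings $w$ of $A$ with germs $F$ at orderings $w'$ of $A$. This gives (a).

Locally, $\Psi_i$ and $\ze_{ij}$ are units times $t^{o}$ and $(t-t')^{\nu}$. Absorb the units arising in $\Sh$ into $F$, and the other
units into $E$. Then $N(A)$ is the rank of the pairing given by the coefficient of $(t_1\cdots t_n)^{-1}$ in
\[
E\,\prod_at_a^{o(w_a)}\prod_{a<c}(t_a-t_c)^{-\nu(w_a,w_c)}
\sum_\pi\pi\Big(F\prod_{a<c}(t_a-t_c)^{\nu(w'_a,w'_c)}\Big).
\]
Here $\pi$ runs over the permutations with $w_{\pi(a)}=w'_a$ and acts by $t_a\mapsto t_{\pi(a)}$. This expression involves only the stated data.

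The sum over $\pi$ is holomorphic. If the condition in (b) fails at $c$, the expansion has no negative powers of $t_c$, which proves (b).
In (c), take $E=E_1E_2$ and $F=F_1F_2$ with separated variables. The expression is then the product of those for $A_1$ and $A_2$, however
their orderings are interlaced. So the block has the rank of the tensor product of the two blocks.
\end{proof}

Let $\Lambda\subset\CC$ be the group generated by the $b_{ij}/2$; it is the same for all bases. We multiply highest weights
componentwise and compare characters coefficientwise.

\begin{prop}\label{prop:mult}
We have $\ch L(\Psi\Phi)\leqslant\ch L(\Psi)\ch L(\Phi)$. Equality holds if no zero or pole of a component of $\Psi$ is congruent modulo
$\Lambda$ to a zero or pole of a component of $\Phi$. If all $\Phi_i$ are polynomials, then $\ch L(\Phi)=1$, so that
$\ch L(\Psi\Phi)\leqslant\ch L(\Psi)$.
\end{prop}

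\begin{proof}
For the equality, split each multiset into its part over the $\Lambda$-cosets of the zeros and poles of $\Psi$ and the remainder, and apply
Lemma~\ref{lem:loc}. In general, the equality applies to $\Psi(u)\Phi(u-c)$ for all $c$ outside a countable set, and
$\ch L(\Phi(u-c))=\ch L(\Phi)$. The values of the pairing for $\Psi(u)\Phi(u-c)$ are polynomials in $c$, so its rank at $c=0$ is at most its
generic rank. The last claim follows from Lemma~\ref{lem:loc}(b).
\end{proof}

\section{Odd reflections}\label{sec:odd}

Fix an isotropic node $k$, and suppose first that $\mu_k=0$. All identities below are between operators on $L(\Psi)$. Put
\[
h(u)=h_k(u),\quad e(u)=e_k\Big(\frac1{u-z}\Big),\quad f(u)=f_k\Big(\frac1{u-z}\Big),\quad e_0=e_k(1),\quad f_0=f_k(1).
\]
The series $h(u)$ commutes with $e(v)$ and $f(v)$. We also have $[e(u),e(v)]=[f(u),f(v)]=0$ and
\[
[e(u),f(v)]=\frac{h(v)-h(u)}{u-v},\qquad[e_0,f(u)]=[e(u),f_0]=h(u)-1.
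\]
For a node $j$ adjacent to $k$ write $b=b_{jk}$, $s=u+b/2$, $t=u-b/2$, and set
\begin{equation}\label{K}
K=K_j(u)=h(s)+b\,f(s)e(t)=h(t)-b\,e(t)f(s).
\end{equation}
Define new operators at the node $k$ and at its neighbours by
\begin{alignat*}{3}
e'(u)&=h(u)^{-1}f(u),&\qquad f'(u)&=-h(u)^{-1}e(u),&\qquad h'_k(u)&=h(u)^{-1},\\
e'_j(\vp)&=\sigma_{jj}\,b^{-1}[e_0,e_j(\vp)],& f'_j(\vp)&=[f_0,f_j(\vp)],& h'_j(u)&=K_j(u)h_j(u),
\end{alignat*}
where $e'(u)$ and $f'(u)$ are the generating series of $e'_k(z^r)$ and $f'_k(z^r)$. At the other nodes keep the old operators.

\begin{lem}\label{lem:rel}
The new operators satisfy relations \eqref{hf} and \eqref{ef} for the base $\Pi'$.
\end{lem}

\begin{proof}
The operators at a node $l\ne k$ not adjacent to $k$ super-commute with $e(u)$, $f(u)$ and $h(u)$. Hence the relations involving such a node
follow from the old ones. The same is true of \eqref{hf} for $h'_k(u)$.

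Let $j$ and $l$ be adjacent to $k$, possibly equal. Put $c=b_{kl}$, $y=f_l(\psi)$ and $y'=[f_0,y]$. Let $w$ be the argument of $\psi$; a function
of $w$ in a term containing $y$ or $y'$ is understood to multiply $\psi$. Set $p_v^\pm=v-w\pm c/2$. In identities linear in $y$ we may take $y$ to be
even, multiplying it by an auxiliary odd scalar if necessary. We have
\begin{gather}
h(v)\,y=\frac{p_v^-}{p_v^+}\,y\,h(v),\qquad h(v)\,y'=\frac{p_v^-}{p_v^+}\,y'h(v),\label{a}\\
p_v^+f(v)\,y-p_v^-\,y\,f(v)=y',\qquad p_v^+f(v)\,y'=-p_v^-\,y'f(v),\label{b}\\
e(v)\,y'+y'e(v)=[h(v),y]=-\frac{c}{p_v^+}\,y\,h(v).\label{c}
\end{gather}
The first identity in \eqref{b} is \eqref{ff} with $\vp=1/(v-z)$, and the second follows from it by applying $\ad f_0$.
Since $g_{jk}(u-z)=(t-z)/(s-z)$, we also have
\begin{equation}\label{d}
[f_0,h_j(u)]=b\,f(s)h_j(u),\qquad[e_0,h_j(u)]=-b\,e(t)h_j(u).
\end{equation}

We first check \eqref{ef}. The definitions give
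\[
[e'(u),f'(v)]=\frac{h(v)^{-1}-h(u)^{-1}}{u-v}.
\]
The second identities in \eqref{a} and \eqref{b} give $[e'(v),y']=0$, and applying $\omega$ we get $[e'_l(\vp),f'(v)]=0$.
For $x=e_j(\vp)$, the Jacobi identity yields
\[
\sigma_{jj}\,[[e_0,x],y']=[e_0,[f_0,[x,y]]]+c\,[x,y].
\]
This vanishes for $j\ne l$. For $j=l$ it is the required relation, because \eqref{d} implies
\[
[e_0,[f_0,h_j(u)]]=b\,\big(h(s)-1+b\,f(s)e(t)\big)h_j(u)=b\,(K-1)h_j(u).
\]

Next we check \eqref{hf} for $h'_j$ and $f'_l$. By \eqref{d} and \eqref{b},
\[
h_j(u)\,y'=g_{jl}(u-w)\big(y'-b\,[f(s),y]\big)h_j(u)
=g_{jl}(u-w)\,\frac{p_t^-y'+bc\,f(s)y}{p_s^-}\,h_j(u).
\]
The second form of $K$, together with \eqref{a}--\eqref{c}, gives
\begin{align*}
Ky'&=\frac{p_t^-}{p_t^+}\,y'h(t)-b\,\frac{p_s^-}{p_s^+}\Big(y'e(t)f(s)+\frac c{p_t^+}\,y\,f(s)h(t)\Big),\\
Kf(s)\,y&=h(t)f(s)\,y=\frac{p_t^-}{p_t^+p_s^+}\big(y'+p_s^-\,y\,f(s)\big)h(t).
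\end{align*}
In $p_t^-Ky'+bc\,Kf(s)y$ the terms with $y\,f(s)$ cancel. Since $p_t^-p_s^++bc=p_s^-p_t^+$, the remaining terms add up to
$(p_t^-p_s^-/p_s^+)\,y'K$. Hence
\[
h'_j(u)\,y'=g_{jl}(u-w)\,\frac{p_t^-}{p_s^+}\,y'h'_j(u).
\]
Here $p_t^-/p_s^+=\tau_{b+c}(u-w)$, in agreement with Lemma~\ref{lem:g}.

It remains to check \eqref{hf} for $h'_j$ and $f'_k$. We have $g'_{jk}(u-z)=(s-z)/(t-z)$, so by partial fractions the relation reads
\begin{equation}\label{last}
(t-v)\,h'_j(u)f'(v)=\big((s-v)f'(v)-b\,f'(t)\big)h'_j(u).
\end{equation}
In the same way, \eqref{he} gives $(t-v)h_j(u)e(v)=\big((s-v)e(v)-b\,e(t)\big)h_j(u)$. From \eqref{K} we obtain
\[
Ke(t)=h(s)e(t),\qquad e(t)K=h(t)e(t),\qquad(s-v)[K,e(v)]=b\,\big(h(s)-h(v)\big)e(t).
\]
Therefore
\[
K\big((s-v)e(v)-b\,e(t)\big)=\big((s-v)e(v)-b\,h(v)h(t)^{-1}e(t)\big)K.
\]
Multiplying by $-h(v)^{-1}$ on the left and by $h_j(u)$ on the right proves \eqref{last}.
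\end{proof}

\subsection{Proof of Theorem~\ref{thm:refl}}

Suppose first that $\deg P=\deg Q=r$, and put $\xi'=f_k(1)f_k(z)\cdots f_k(z^{r-1})\xi$. The operators $f_k(\vp)$ anticommute and
$f_k(Q\vp)\xi=0$. Thus $\xi'$ spans the image of the top exterior power of $\CC[z]/(Q)$, and $f(u)\xi'=0$. The pairing of $\xi'$ with
$e_k(1)\cdots e_k(z^{r-1})$ is, up to sign, the determinant of the form $\Res\vp\psi P/Q$ on $\CC[z]/(Q)$. This form is nondegenerate
because $P$ and $Q$ are coprime. Hence $\xi'\ne0$.

All $e'_i(\vp)$ kill $\xi'$; for $i\ne k$ this holds by degree. If $j$ is adjacent to $k$, then multiplication by $(t-z)/(s-z)$ on
$\CC[z]/(Q)$ has determinant $Q(t)/Q(s)$. Also $K\xi'=h(t)\xi'=\Psi_k(t)\xi'$. Consequently,
\[
h'_j(u)\,\xi'=\frac{P(t)}{Q(t)}\,\Psi_j(u)\,\frac{Q(t)}{Q(s)}\,\xi'=\Psi'_j(u)\,\xi'.
\]
The relation $h'_i(u)\xi'=\Psi'_i(u)\xi'$ is clear at the other nodes.

By Lemma~\ref{lem:rel} and the observation after \eqref{eact}, monomials in the new operators satisfy $E'F'\xi'=\langle E',F'\rangle\xi'$,
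where the pairing is that of $L'(\Psi')$. This pairing thus factors through a weight space of $L(\Psi)$, and we get
$X^{r\al_k}\ch L'(\Psi')\leqslant\ch L(\Psi)$. The same argument for $(\Pi',\Psi')$ gives $X^{-r\al_k}\ch L(\Psi)\leqslant\ch L'(\Psi')$. So
\begin{equation}\label{bal}
\ch L(\Psi)=X^{r\al_k}\ch L'(\Psi'),
\end{equation}
which is the theorem in this case.

Since the theorem is symmetric in $\Psi$ and $\Psi'$, we may now assume that $n=\deg Q-\deg P>0$. Choose $c_1,\dots,c_n$ in distinct
$\Lambda$-cosets which contain no zeros or poles of $\Psi$. Let $\widehat\Psi$ be obtained by multiplying $\Psi_k$ by $\prod_a(u-c_a)$.
Then $\widehat\Psi'=\Psi'\prod_a\Phi^{c_a}$, where
\[
\Phi^c_k=\frac1{u-c},\qquad\Phi^c_j=u-c-b_{jk}/2\quad\text{for $j$ adjacent to $k$},
\]
and the other components equal $1$.

In $L'(\Phi^c)$ we have $f_j(\vp)\xi=0$ for $j\ne k$, and $f_k(\vp)\xi=\vp(c)\eta$ with $\eta\ne0$. For $j\ne k$ the eigenvalue of $h_j(u)$
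on $\eta$ is a polynomial, namely $u-c+b_{jk}/2$ or $1$. It follows that $f_j(\vp)\eta$ is killed by all $e_i(\psi)$, and so vanishes. Also
$f_k(\vp)\eta=0$ by \eqref{ffz}. Thus $\ch L'(\Phi^c)=1+X^{-\al_k}$. Proposition~\ref{prop:mult} and \eqref{bal} now give
\[
\ch L(\Psi)=\ch L(\widehat\Psi)=X^{(\deg Q)\al_k}\,(1+X^{-\al_k})^n\,\ch L'(\Psi').
\]
Multiplication by $(1+X^{-\al_k})^{\deg P}$ completes the proof.\qed

\section{Non-isotropic simple roots}

In this section $j$ is an even or black node. Rescaling the bilinear form and the variables $u,z$ by a common factor, we assume in the proofs that $d_j=1$.

\begin{lem}\label{lem:one}
The space $\bigoplus_nL(\Psi)_{n\al_j}$ is finite-dimensional if and only if $\Psi_j$ is $d_j$-dominant.
\end{lem}

\begin{proof}
The pairing in these degrees involves only the node $j$, so we may take $I=\{j\}$.

For sufficiency, Proposition~\ref{prop:mult} reduces the claim to $\Psi=(u+1)/u$. Take a space with basis $v_0,v_1$ in the even case and
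$v_0,v_1,v_2$ in the black case. Let $e_j$ kill $v_0$, let $f_j$ kill the last vector, and otherwise put
\[
f_j(\vp)v_a=\vp(a/2)\,v_{a+1},\qquad e_j(\vp)v_{a+1}=(-1)^a\vp(a/2)\,v_a.
\]
Let $h_j(u)$ act diagonally, with the respective lists of eigenvalues
\[
\Big(\frac{u+1}u,\ \frac{u-1}u\Big)\qquad\text{and}\qquad
\Big(\frac{u+1}u,\ \frac{(u-1)(u+1/2)}{u(u-1/2)},\ \frac{u-3/2}{u-1/2}\Big).
\]
These operators satisfy \eqref{hf}--\eqref{ef}, and $v_0$ is a highest vector of weight $\Psi$.

For necessity, suppose that $\dim L(\Psi)<\infty$. If the total order of $\Psi$ on each ray $x-\ZZ_+$ is nonnegative, then the poles $x$ can be matched
with distinct zeros $x-n$, $n>0$, counting multiplicities. Each factor $(u-x+n)/(u-x)$ is $1$-dominant, and hence so is $\Psi$.

Assume instead that the total order on some ray is negative. Let $\Psi^\circ$ be the factor of $\Psi$ formed by its zeros and poles on this ray, and let
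$L^\circ$ be the irreducible module of highest weight $\Psi^\circ$ for an \emph{even} node. By Lemma~\ref{lem:loc}(b), only multisets on the ray contribute to
$L^\circ$. On the ray the functions $o$ and $\nu$ are the same for $L^\circ$ and $L(\Psi)$, because the additional zero of $\ze_{jj}$ at a black node is not
an integer. Hence $\dim L^\circ\leqslant\dim L(\Psi)<\infty$.

Since $\deg\Psi^\circ<0$, we can multiply $\Psi^\circ$ by a polynomial to obtain a series $1+\la u^{-1}+\cdots$ with $\la\notin\ZZ$. The corresponding module is
finite-dimensional by Proposition~\ref{prop:mult}. But $e_j(1),f_j(1),h_j^{(1)}$ act on it as an $\sll_2$-triple with highest weight $\la$, a contradiction.
\end{proof}

\begin{lem}\label{lem:serre}
The super-derivation $D=\ad f_j(1)$ is locally nilpotent on $T/J$. If $j$ is even, $i\ne j$ and $b_{ij}=-nd_j$, then $D^{n+1}f_i(\vp)=0$.
\end{lem}

\begin{proof}
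Identify elements of $T/J$ with their left multiplication operators, and extend $D$ to operators on $T/J$. For
$r\in1+u^{-1}\CC[z][[u^{-1}]]$ let $R_r$ be multiplication by the product of $r(z_a)$ over the variables of colour $j$. Then
$R_rf_j(\vp)=f_j(r\vp)R_r$. Put $\rho=1/(u-z)$ and $R(u)=R_{1+\rho}$, so that $DR(u)=-f_j(\rho)R(u)$.
We claim that $D^2R(u)=0$ in the even case and $D^3R(u)=0$ in the black case.

Write $\rho_a=1/(u-z_a)$ and $\ze=\ze_{jj}$. In the even case the claim holds because
\[
\big(\rho_2-\rho_1(1+\rho_2)\big)\ze(z_1-z_2)=-\rho_1\rho_2\,\frac{(z_1-z_2)^2-1}{z_1-z_2}
\]
has zero symmetrization. In the black case $D^2=\ad f_j(1)^2$, and we need
\[
{\rm Sym}\Big(\big(\rho_3-\rho_1(1+\rho_2)(1+\rho_3)\big)\prod_{a<c}\ze(z_a-z_c)\Big)=0.
\]
As a function of $u$, the left side vanishes at infinity and has at most simple poles at the $z_a$. By symmetry and translation invariance, it suffices to take
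the variables to be $0,x,y$ and compute the residue at $u=0$. The three orderings in which $x$ precedes $y$ contribute
$(x-1)(y-1)(xy)^{-2}\ze(x-y)$ times
\[
(xy+y-1)\big(x+\tfrac12\big)\big(y+\tfrac12\big)-x\big(x+\tfrac32\big)(y+1)\big(y-\tfrac12\big)
=\tfrac12(x-y+1)\big(x-y-\tfrac12\big).
\]
This contribution is antisymmetric in $x,y$, so it cancels that of the other three orderings. The claim follows.

The operators killed by a power of $D$ form an algebra. It contains the coefficients of $R(u)$, $R(u)^{-1}$ and $DR(u)$, hence all $f_j(\vp)$.
Now let $i\ne j$, so that $b_{ij}=-n$ with $n\in\ZZ_+$ by (D1). For $r=g_{ij}(u-z)$ we have $R_r=\prod_{a=0}^{n-1}R(u-n/2+a)$. Thus $D^MR_r=0$, where
$M=n+1$ in the even case and $M=2n+1$ in the black case. Expanding the commutators, write
\[
D^MR_r=G(u)R_r,\qquad G(u)=\sum_ac_a\,f_j(1)^{M-a}f_j(r)^a.
\]
Then the rational function $\Sh G(u)$ is zero. With the same integers $c_a$ we have
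$D^Mf_i(\vp)=\sum_ac_a\sigma_{ij}^af_j(1)^{M-a}f_i(\vp)f_j(1)^a$. By \eqref{zeta}, its image under $\Sh$ is
$\vp(w)\prod_a\ze_{ji}(z_a-w)\cdot\Sh G(w)=0$.
\end{proof}

Let $S(\Psi)\subset\mathcal E$ be the set of $\ga$ with $L(\Psi)_\ga\ne0$.

\begin{prop}\label{prop:sym}
{\rm(a)} If $\Psi_j=P(u+d_j)/P(u)$ for a polynomial $P$, then $S(\Psi)$ is invariant under a map $\ga\mapsto s_j\ga+c\,\al_j$, where $s_j$ is the
reflection in $\al_j$ and $c$ is a constant.

{\rm(b)} The function $\Psi_j$ is $d_j$-dominant if and only if each line parallel to $\al_j$ meets $S(\Psi)$ in a finite set.
\end{prop}

\begin{proof}
In (a) we have $\mu_j=0$. Hence $e_j(1)$ and $f_j(1)$, or their squares in the black case, generate an action of $\sll_2$. Its Cartan element is
proportional to $h^{(1)}_j$, which acts on $L(\Psi)_\ga$ by a constant minus $(\al_j,\ga)$. The operator $e_j(1)$ is locally nilpotent by degree.
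A power of $f_j(1)$ kills $\xi$ by Lemma~\ref{lem:one}, so $f_j(1)$ is locally nilpotent by Lemma~\ref{lem:serre}. Part (a) is now the symmetry of weights in
the integrable $\sll_2$-modules $\bigoplus_nL(\Psi)_{\ga+n\al_j}$.

The intersection of $S(\Psi)$ with a line parallel to $\al_j$ is bounded on one side, so it is finite in the situation of (a). Multiplying $\Psi_j$ by a
polynomial cannot enlarge $S(\Psi)$, by Proposition~\ref{prop:mult}. This proves the `only if' part of (b). The converse follows from Lemma~\ref{lem:one}.
\end{proof}

\section{Classification theorems}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:main}

By Proposition~\ref{prop:hw} and Lemma~\ref{lem:loc}(a), we must decide when $S(\Psi)$ is finite for rational $\Psi$. Let $\mathcal B(\Psi)\subset\mathcal E^*$ be the
convex cone of functionals which are bounded below on $S(\Psi)$.

All coefficients in Theorem~\ref{thm:refl} are nonnegative. Hence $S(\Psi)+Z=S(\Psi')+Z'$ for some nonempty finite sets $Z$ and $Z'$. This has two consequences.
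\begin{itemize}
\item[(i)] Odd reflections preserve the property that every line in a given direction meets $S(\Psi)$ in a finite set. By Proposition~\ref{prop:sym}(b), this
property for the direction $\be$ is equivalent to the $d_\be$-dominance of $\Psi_\be$, whichever sequence of reflections defines $\Psi_\be$.
\item[(ii)] Odd reflections preserve $\mathcal B(\Psi)$. A functional which is nonnegative on the base lies in $\mathcal B(\Psi)$. So Lemma~\ref{lem:bases} gives
$\mathcal C\subset\mathcal B(\Phi)$ for every rational highest weight $\Phi$ associated with any admissible base.
\end{itemize}
The necessity of the conditions follows from (i).

Suppose conversely that the conditions hold, and fix a simple ideal $\se$ of $\g_{\bar0}$. Pass by odd reflections to the base which Lemma~\ref{lem:bases} provides for
$\se$, and let $\Phi$ be the resulting highest weight. Let $I_\se$ be the set of nodes corresponding to the simple roots of $\se$. By (i),
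\[
\Phi_j(u)=C_j(u)\,\frac{P_j(u+d_j)}{P_j(u)},\qquad j\in I_\se.
\]
Define $\overline\Phi$ by deleting the polynomials $C_j$ for $j\in I_\se$ and keeping the other components. The module $L(\overline\Phi)$ may be infinite-dimensional.
However, $\mathcal B(\overline\Phi)$ contains $\mathcal C$ by (ii), and it is invariant under the Weyl group of $\se$ by Proposition~\ref{prop:sym}(a).
Each element of the summand $\mathcal E_\se^*\subset\mathcal E^*$ is conjugate under this group to an element of $\mathcal C$. Moreover,
$S(\Phi)\subset S(\overline\Phi)$ by Proposition~\ref{prop:mult}. Therefore
\[
\mathcal E_\se^*\subset\mathcal B(\overline\Phi)\subset\mathcal B(\Phi)=\mathcal B(\Psi).
\]
This holds for every $\se$, and we also have $\mathcal E_0^*\subset\mathcal C\subset\mathcal B(\Psi)$. By convexity, $\mathcal B(\Psi)=\mathcal E^*$. Thus $S(\Psi)$ is a
bounded subset of the root lattice, and so is finite.\qed

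\subsection{Proof of Theorem~\ref{thm:q}}\label{subsec:q}

The shifted quantum loop superalgebras are defined by the following changes in Sec.~\ref{sec:def}. The arguments of $e_i$ and $f_i$ range over $\CC[z^{\pm1}]$.
Each $h_i(u)$ is replaced by two Laurent series $h_i^\pm(u)$ in $u^{\mp1}$, with prescribed leading powers and invertible leading coefficients. Both series satisfy
\eqref{hf} and \eqref{he}, where each factor $\tau_b(u-z)$ becomes
\[
\frac{q^{-b}u-z}{u-q^{-b}z},
\]
expanded in $u^{\mp1}$. The residue in \eqref{ef} becomes the constant term of $\vp(u)\psi(u)(h_i^+(u)-h_i^-(u))$. In $\ze_{ij}(z-w)$ each linear factor $z-w-a$
becomes $q^{-2a}z-w$, which preserves \eqref{zeta}. In the unshifted algebra the leading powers are zero and the two leading coefficients are mutually inverse; this
only restricts the set of highest weights.

As in Proposition~\ref{prop:hw}, a finite-dimensional irreducible module has a highest weight $(\Psi_i^\pm)$, and $Q(\Psi_i^+-\Psi_i^-)=0$ for some Laurent polynomial
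$Q\ne0$. So $\Psi_i^\pm$ are the expansions at $\infty$ and $0$ of one rational function $\Psi_i$.

For such highest weights the proof of \eqref{int} is unchanged, with $dz_a/z_a$ in place of $dz_a$ and the boundaries of nested annuli in place of circles. Evaluating
the integral gives iterated residues at points of $(\CC^\times)^n$. Use the local coordinates $t_a=z_a/x_a-1$. A factor $q^{-b}z_a-z_c$ which vanishes at $x$ equals
$x_c(t_a-t_c)$. Hence Lemma~\ref{lem:loc} holds for multisets in $I\times\CC^\times$, with the \emph{same} function $N$ of the multiplicities and orders.

Choose representatives $c_1,\dots,c_r$ of the distinct cosets of $q^{2\Lambda}$ in $\CC^\times$ which contain zeros or poles of $\Psi$. Choose also
$a_1,\dots,a_r\in\CC$, distinct modulo $\Lambda$. By the assumption on $q$, the map
\[
c_p\,q^{2x}\mapsto a_p+x,\qquad x\in\Lambda,
\]
is a bijection between the two unions of cosets, and it preserves $\nu$. Transport the zeros and poles of $\Psi$ along it to obtain a Yangian highest weight $\Psi^{\rm Y}$.
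By Lemma~\ref{lem:loc}, $\ch L(\Psi)=\ch L(\Psi^{\rm Y})$. The transport commutes with odd reflections. It also preserves $d$-dominance, which means that the poles $x$
can be matched with distinct zeros in $x-d\,\ZZ_{>0}$, respectively in $x\,q^{-2d\,\ZZ_{>0}}$. Both assertions now follow from their Yangian versions.\qed

\subsection{Explicit form of the conditions}\label{subsec:expl}

Take the distinguished base. In types $A$, $C$ and $B(0,m)$, Theorem~\ref{thm:main} requires only that $\Psi$ be rational and that $\Psi_j$ be $d_j$-dominant at each
non-isotropic node. In the other types there is exactly one further root $\be$.

For $B(n,m)$ and $D(n,m)$ order the simple roots as
$\delta_1-\delta_2,\dots,\delta_m-\epsilon_1,\dots,\epsilon_{n-1}-\epsilon_n$, followed by $\epsilon_n$ or $\epsilon_{n-1}+\epsilon_n$, and take
$(\delta_i,\delta_i)=1=-(\epsilon_j,\epsilon_j)$. The odd node is $k=m$. In the exceptional types $k=1$, and the nonzero $b_{ij}$ with $i\leqslant j$ are
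\begin{align*}
D(2,1;\al):&\quad b_{12}=-1,\ b_{13}=-\al,\ b_{22}=2,\ b_{33}=2\al;\\
G(3):&\quad b_{12}=-1,\ b_{23}=-3,\ b_{22}=2,\ b_{33}=6;\\
F(4):&\quad b_{12}=-1,\ b_{23}=b_{34}=-2,\ b_{22}=2,\ b_{33}=b_{44}=4.
\end{align*}
Put $\Theta_k=\Psi_k$ and $\Theta_{i+1}=\Psi_{i+1}\Theta_i\sft{b_{i,i+1}}$ for $i\geqslant k$, reducing to lowest terms at each step. Successive reflections at
$k,k+1,\dots$ give the following.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
\g&\be&\Psi_\be&d_\be\\\hline
B(n,m)&2\delta_m&\Theta_{m+n}&1\\
D(n,m)&2\delta_m&\Psi_{m+n}\,\Theta_{m+n-2}\sft{1}\,\Theta_{m+n-1}\sft{2}&2\\
D(2,1;\al)&2\al_1+\al_2+\al_3&\Psi_3\,\Theta_1\sft{-\al}\,\Theta_2\sft{-1-\al}&-1-\al\\
G(3)&2\al_1+4\al_2+2\al_3&\Theta_1^{-1}\,\Theta_2\sft{1}\,\Theta_3\sft{-2}&-2\\
F(4)&2\al_1+3\al_2+2\al_3+\al_4&\Theta_1^{-1}\,\Theta_2\sft{1}\,\Theta_3\sft{-1}\,\Theta_4\sft{-3}&-3
\end{array}
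\]
For example, let $\Psi_1=u/(u-c)$ and $\Psi_i=1$ for $i>1$. For $G(3)$ the module $L(\Psi)$ is finite-dimensional exactly when $c\in\{0,-4,-6,-8,\dots\}$.
For $F(4)$ the condition is $c\in-3\ZZ_+$.

To compare the first row with \cite{MR}, we use the Drinfeld presentation of \cite{MP}. It realizes the $R$-matrix Yangian $\Y(\osp_{2n+1|2m})$, $n\geqslant1$, as a
quotient of $\tY_0$; our bilinear form has the opposite sign, which exchanges the two families of root generators. The $e_i$ come from the upper triangular Gauss factor
of the generator matrix, and $h_i(u)=H_i(v)^{-1}H_{i+1}(v)$, where the $H_i$ are the diagonal Gauss generators and $v=u-|m-i|/2$. The module $L(\la(u))$ of \cite{MR}
therefore restricts to $L(\Psi)$ with $\Psi_i(u)=\la_{i+1}(v)/\la_i(v)$. Dominance at the even nodes gives the first two families of conditions in \cite[Thm~1.1]{MR}.

The series $\la_m^{[r]}$ of \cite{MR} are determined by $\la_m^{[0]}=\la_m$ and the following rule: if $\la_{m+r+1}/\la_m^{[r]}=P/Q$ in lowest terms, then
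$\la_m^{[r+1]}(u)=\la_{m+r+1}(u)\,Q(u+1)/P(u)$. Induction on $r$ gives
\[
\Theta_{m+r}(u+r/2)=\la_{m+r+1}(u)/\la_m^{[r]}(u).
\]
So the condition on $\Psi_\be$ reads $\la_{m+n+1}(u)/\la^{[n]}_m(u)=P_m(u+1)/P_m(u)$, which is the third condition there. This case of Theorem~\ref{thm:main} is thus
\cite[Conj.~1.2]{MR}, first proved in \cite[Thm~1.1]{HL}.

\begin{remark}
For simple Lie algebras, the highest weight of a finite-dimensional shifted module is that of a finite-dimensional unshifted module multiplied by polynomials;
cf.\ \cite{He}. This fails for superalgebras, even when all $\mu_i\geqslant0$.

Take $D(2,1;\al)$ with $\al\notin\mathbb Q$ and $\Psi=\big(u-\tfrac12,\ (u+1)/u,\ 1\big)$. Then $\Psi_\be$ is a polynomial, so $L(\Psi)$ is finite-dimensional. Now divide
$\Psi_1$ by $u-c$. For $c\ne\frac12,-\frac32$, the table expresses $\Psi_\be$ as a ratio of two quadratics whose roots differ by $2$ and by $1$, respectively. For
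$c=\frac12$ and $c=-\frac32$ it has one pole and one zero, differing by $\al+2$ and $\al-2$, respectively. In no case can the poles be matched with the zeros modulo
$(1+\al)\ZZ$. Hence all these unshifted modules are infinite-dimensional.
\end{remark}

\end{document}
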